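# The complexity of the Bollobás–Riordan, Krushkal and Las Vergnas polynomials at every point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaeger, Vertigan and Welsh determined the complexity of evaluating the Tutte polynomial at every algebraic point. We prove the corresponding dichotomy for the Bollobás–Riordan, Krushkal and Las Vergnas polynomials of embedded graphs, both for orientable and for arbitrary surfaces. Each evaluation is either on an explicit polynomial-time list or is #P-hard. The main tool is the five-dimensional space of edge types that underlies the tensor product formula of Moffatt and Thompson.

## 1. Introduction

### 1.1 The polynomials

A *ribbon graph* $G$ is a graph cellularly embedded in a closed surface, given as a signed rotation system. We decompose the surface into vertex discs, edge rectangles and face discs. Write $E$ for the edge set, $v$ for the number of vertices and $\gamma(G)$ for the Euler genus. The polynomials below are multiplicative over components, so we take $G$ connected with $E\neq\emptyset$.

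A *coloured surface* is a closed connected surface $\Sigma$ divided by $f\ge1$ disjoint circles into a black part and a white part. Let these parts have $k$ and $k^*$ components and total Euler genera $\gamma$ and $\gamma^*$. Put $\ell=f-k-k^*+1$. This is the cycle rank of the adjacency graph of the regions, so $\ell\ge 0$. The *weight* of $\Sigma$ is
$$x^{k-1}y^{k^*-1}a^{\gamma}b^{\gamma^*}c^{\ell}\qquad(0^0=1).$$
If $n$ is the first Betti number of the black part, Euler's formula gives
$$\gamma(\Sigma)=\gamma+\gamma^*+2\ell,\qquad n=\gamma+\ell+k^*-1. \tag{1}$$

For $A\subseteq E$, colour the vertices and the edges of $A$ black, and everything else white. Then $n=|A|-v+k$. Let $H(G;x,y,a,b,c)$ be the sum of the weights over all $A$. This is a homogeneous form of the Krushkal polynomial. The Krushkal [9, 4], Bollobás–Riordan [2] and Las Vergnas [10, 1, 4] polynomials are
$$K(G;x,y,\alpha,\beta)=H(G;x,y,\sqrt\alpha,\sqrt\beta,1),$$
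$$R(G;X,Y,Z)=\sum_A (X-1)^{k-1}Y^{n}Z^{\gamma}=H(G;X-1,Y,YZ,1,Y),$$
$$L(G;X,Y,Z)=H(G;X-1,Y-1,1,Z,Z).$$
For plane $G$ we have $H=T(G;1+x,1+y)$, where $T$ is the Tutte polynomial.

All constants in this paper are complex algebraic numbers. *Easy* means computable in polynomial time, and *hard* means #P-hard under polynomial-time Turing reductions.

### 1.2 Previous results

Let $\omega=e^{2\pi i/3}$ and
$$\mathcal S=\{(1,1),(-1,-1),(0,-1),(-1,0),(i,-i),(-i,i),(\omega,\omega^2),(\omega^2,\omega)\}.$$
Call $(x,y)$ *Tutte-easy* if $xy=1$ or $(1+x,1+y)\in\mathcal S$.

**Theorem A** (Jaeger, Vertigan, Welsh [8]). *On all graphs, $T(1+x,1+y)$ is easy if $(x,y)$ is Tutte-easy, and hard otherwise.*

**Theorem B** (Vertigan [17]). *On planar graphs, $T(1+x,1+y)$ is easy if $xy\in\{1,2\}$ or $(1+x,1+y)\in\{(1,1),(-1,-1),(\omega,\omega^2),(\omega^2,\omega)\}$, and hard otherwise.*

Theorem B makes $H$ hard at generic points. Theorem A settles the slices on which $H$ is the Tutte polynomial of $G$ or of its dual $G^*$. Three further results are relevant.

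- Spanning quasi-trees, the sets $A$ with $f=1$, are counted by a determinant when $G$ is orientable (Bouchet [3]; Merino, Moffatt and Noble [12]).
- Whistler [18], using work of Ge and Štefankovič [7], recently proved that counting quasi-trees is hard in general. This is the point $(0,0,1,1,0)$ of $H$.
- Las Vergnas [11] determined the easy points of the Tutte polynomial of a matroid perspective. They include $(-1,-1,-1)$ for binary perspectives. Hardness for that larger class of inputs does not imply hardness for embedded graphs.

To our knowledge, no complete classification was known for $R$, $K$ or $L$ on embedded graphs. The undecided points lie where the plane case is easy, so any hardness there must come from the topology.

### 1.3 New results

**Theorem 1.** *Let $P=(x,y,a,b,c)$ with $(a,b,c)\ne(0,0,0)$. On all ribbon graphs, evaluating $H$ at $P$ is easy in the following cases and hard in all others:*

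- **(E1)** *$a=yb$, $c=yb^2$, and $(x,y)$ is Tutte-easy;*
- **(E2)** *$b=xa$, $c=xa^2$, and $(x,y)$ is Tutte-easy;*
- **(E3)** *$x=y=-2$, $a=\pm b$, $c=-2b^2$;*
- **(E4)** *$x=y=-2$, $a=-b$, $c=-b^2$.*

*On orientable ribbon graphs it is easy if $P$ or $(x,y,-a,b,c)$ satisfies one of (E1)–(E4), or if*

- **(E5)** *$x=y=c=0$,*

*and it is hard in all other cases.*

The algorithms rest on known identities. The new content is the hardness of every remaining point.

**Corollary 2.** *Each of the following is easy at the stated points and hard at all others.*

1. *$R(X,Y,Z)$: when $Z=1$ and $(X-1,Y)$ is Tutte-easy; when $(X,Y)=(1,0)$; and at $(-1,-2,\pm\frac12)$. For orientable inputs, replace $Z=1$ by $Z=\pm1$.*
2. *$K(x,y,\alpha,\beta)$ on orientable inputs: when $(x,y)\neq(0,0)$ is Tutte-easy and $(\alpha,\beta)\in\{(y,1/y),(1/x,x)\}$; and when $x=y=-2$ and $\alpha=\beta\in\{-1,-\frac12\}$. On arbitrary inputs, also require $\sqrt\alpha\sqrt\beta=1$ unless $\alpha=\beta=-\frac12$.*
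3. *$L(X,Y,Z)$, on either class: when $(X-1,Y-1)$ is Tutte-easy and either $Z=X-1$ or $(Y-1)Z=1$; and at $(-1,-1,-1)$.*
4. *The Kauffman bracket of virtual link diagrams at $\zeta\ne0$: when $\zeta^4=1$ or $\zeta^6=1$.*

*Proof.* Parts 1–3 follow by substitution. For part 4, the all-A state of a connected diagram defines a ribbon graph (see [6]). Every ribbon graph arises in this way, by drawing its medial graph with virtual crossings. With $w=\zeta^{-2}$ and $t=-w-w^{-1}$, the bracket is
$$\zeta^{|E|}\sum_A w^{|A|}t^{f-1}=\zeta^{|E|}w^{v-1}H(G;t/w,tw,w,1,tw).$$
This point satisfies one of (E1)–(E4) exactly when $t=1$ or $w=\pm1$. ∎

Section 8 extends part 1 to the original four-variable polynomial of [2].

**Method.** Theorem A is proved using Brylawski's tensor product formula. Moffatt and Thompson [13] extended that formula to embedded graphs. They showed that anything substituted for an edge acts as a linear combination of five basic edges. We treat this five-dimensional space as an algebra under series and parallel composition, and use gadgets containing a handle or a crosscap to leave its two-dimensional planar part.

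We also use the following result.

**Theorem C** (Provan [15]). *Two-terminal reliability is hard for undirected plane graphs whose terminals lie on a common face.*

We may take all edge probabilities to be $\frac12$, so that the problem is to count the edge sets joining the terminals. Indeed, an $m$-bit dyadic probability is realised by a series–parallel network of at most $m$ such edges. Reliability is 1-Lipschitz in each probability and has a known denominator, so rational probabilities are handled by approximating and rounding.

## 2. Symmetries and algorithms

Three transformations follow from the definition and (1).

- *Scaling.* Replacing $(a,b,c)$ by $(\rho a,\rho b,\rho^2c)$ multiplies $H$ by $\rho^{\gamma(G)}$.
- *Duality.* $H(G^*;x,y,a,b,c)=H(G;y,x,b,a,c)$.
- *Reweighting.* For $\lambda\ne0$, multiplying the term of each $A$ by $\lambda^{|A|}$ gives
$$\lambda^{v-1}H(G;\,x/\lambda,\ \lambda y,\ \lambda a,\ b,\ \lambda c). \tag{2}$$

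The lists in Theorem 1 are invariant under nonzero scaling and under duality. On orientable surfaces $\gamma$ is even, so the sign of $a$ is irrelevant there.

When $abc\neq0$, put
$$p=xa^2/c,\qquad q=yb^2/c,\qquad t=c/(ab),\qquad\text{so that } pqt^2=xy.$$
Comparing exponents gives
$$H=b^{\gamma(G)}\sum_A (a/b)^{|A|-v+1}\,p^{k-1}q^{k^*-1}t^{f-1}. \tag{3}$$
In these terms the equations of (E1) say $q=t=1$, and those of (E2) say $p=t=1$.

We now prove the easy half of Theorem 1.

**(E1), (E2).** If $a=yb$ and $c=yb^2$, then by (1) every coloured surface has weight
$$b^{\gamma(\Sigma)}x^{k-1}y^{n}. \tag{4}$$
So $H=b^{\gamma(G)}T(G;1+x,1+y)$, and Theorem A applies. Case (E2) is dual.

**(E3).** By (3) we must compute $\sum_A(-2)^f$ or $\sum_A(-1)^{|A|}2^f$. Choosing $A$ amounts to choosing one of the two non-crossing transitions at each vertex of the medial graph, and $f$ counts the resulting circuits. We use two forms of Penrose's binor identity [14].

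With all other transitions fixed, the three transitions at one vertex give $j+1$, $j$ and $j$ circuits for some $j$. The three powers of $-2$ therefore sum to zero. Hence $\sum_A(-2)^f=(-1)^{|E|}(-2)^z$, where $z$ is the number of straight-ahead circuits.

For the second sum, $2^f$ counts the 2-colourings of medial edges that are constant on circuits. A vertex with colours $j_1,\dots,j_4$ in cyclic order contributes
$$\delta_{j_1j_2}\delta_{j_3j_4}-\delta_{j_1j_4}\delta_{j_2j_3}=\epsilon_{j_1j_3}\epsilon_{j_2j_4},\qquad \epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
So the sum factors over the straight-ahead circuits into traces of products of $2\times2$ matrices.

**(E4).** Here $p=q=2$, $t=1$ and $a/b=-1$. Put a sign $s=\pm1$ on each vertex and each face. Writing $u,u'$ for the ends of an edge and $\phi,\phi'$ for its faces,
$$\sum_A(-1)^{|A|}2^{k+k^*}=\sum_s\prod_{\text{edges}}\big([s_\phi=s_{\phi'}]-[s_u=s_{u'}]\big)=\sum_s\prod_{\text{edges}}s_\phi s_{\phi'}\,[s_us_{u'}s_\phi s_{\phi'}=-1].$$
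This is the sum of a character over an affine $\mathbb F_2$-space, so Gaussian elimination computes it.

**(E5).** Only quasi-trees contribute, and their weight depends only on $|A|$. Fix a spanning tree $A_0$. By [3, 12], one can construct in polynomial time a skew-symmetric matrix $\Lambda$ whose principal minor on $S\subseteq E$ is $1$ if $S\triangle A_0$ is a quasi-tree, and $0$ otherwise. The generating function of quasi-trees by size is then $z^{|A_0|}\det(I+\Delta\Lambda)$. Here $\Delta$ is diagonal, with entries $z^{-1}$ on $A_0$ and $z$ elsewhere.

## 3. The algebra of edges

Fix a point $P$ and one of the two input classes, *orientable* or *general*. Call $P$ *listed* if Theorem 1 declares it easy for that class.

### 3.1 Tiles

A *tile* is a compact connected surface with one boundary circle, which is divided into four sides, alternately black and white. The tile is cut into a black part and a white part, extending the colours of the sides, by some interior circles and two arcs ending at the corners.

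Every edge rectangle has two black sides, on vertices, and two white sides, on faces. It can therefore be replaced by any tile. There are five *basic tiles*:

- $D$ is a disc with a white strip separating two black half-discs (deletion).
- $C$ is a disc with a black strip separating two white half-discs (contraction).
- $D'$ is $D$ with a black tube joining its two black half-discs.
- $C'$ is $C$ with a white tube joining its two white half-discs.
- $M$ is the Möbius band obtained by removing the edge rectangle from the one-edge ribbon graph in the projective plane. Its black and white parts are discs.

These correspond to the five edge operations of [13]. The next lemma is the reduction behind the tensor product formula of [13]. We need a form that involves no division, because the degenerate points are the ones of interest.

**Lemma 3.** *For each tile $\tau$ there are a basic tile $\tau_0$ and a monomial $\mu$ in $x,y,a,b,c$ with the following property. Every coloured surface containing $\tau$ has weight $\mu$ times that of the surface with $\tau_0$ in place of $\tau$. If $\tau$ is orientable, then $\tau_0\ne M$.*

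*Proof.* Suppose the arcs join the two ends of each black side. Then the white sides lie in one white component. Take $\tau_0=D'$ if the black sides lie in one black component, and $\tau_0=D$ otherwise. The case in which the arcs join the ends of each white side is symmetric, and gives $C'$ or $C$.

If the arcs join opposite corners, both pairs of sides are connected, and we take $\tau_0=M$. This cannot happen in an oriented tile. There each arc runs from the end of a black side to the start of a black side, and such corners are adjacent.

Let $\tau$ have $m$ circles, and $m_b$ black and $m_w$ white components that miss its boundary. Let its two parts have Euler genera $\gamma_b$ and $\gamma_w$. The replacement lowers $f,k,k^*$ by $m,m_b,m_w$. Both parts of a basic tile have genus zero, so additivity of Euler characteristic shows that it lowers $\gamma,\gamma^*$ by $\gamma_b,\gamma_w$. Thus
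$$\mu=x^{m_b}y^{m_w}a^{\gamma_b}b^{\gamma_w}c^{\,m-m_b-m_w}.$$
The last exponent is nonnegative because $\tau$ is connected. ∎

Neither $\tau_0$ nor $\mu$ depends on which colour-preserving gluing is used.

### 3.2 Signatures and gadgets

Let $V$ be the vector space with basis $D,C,D',C'$, together with $M$ in the general class. Its elements are *signatures*, and those in the span of $D,C$ are *planar*.

If the edges of $G$ are labelled by signatures, define its *value* by expanding multilinearly, inserting the basic tiles and taking weights. Labelling every edge by
$$\mathbf e=D+C$$
gives $H(G;P)$. Write $g\equiv h$ if the labels $g$ and $h$ can always be interchanged without changing the value.

For a finite set $F\subset V$, let $\mathrm{Eval}(F)$ be the problem of computing the value of a ribbon graph in our class with labels from $F$. Call $g$ *available* if $\mathrm{Eval}(F\cup\{g\})$ reduces to $\mathrm{Eval}(F)$ for every finite $F$ containing $\mathbf e$. To prove $P$ hard we may use any finite set of available signatures. Scalar multiples of available signatures are available. Each of our reductions takes place in a fixed number field.

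A *gadget* is a ribbon graph in our class with a root edge that has two distinct ends and two distinct incident faces. Its other edges are labelled. To substitute it for an edge of $G$, remove that edge's rectangle and the root rectangle, and glue the two boundaries.

Each vertex or face of the gadget is a disc glued along at most one arc. So the result is again a ribbon graph in our class. By Lemma 3, the substitution has the same effect as labelling the edge by a certain signature. *This signature is available whenever the labels of the gadget are.*

The plane graph with three parallel edges, one of them the root, defines the parallel product $g\parallel h$. The triangle defines the series product $g\circ h$. The identity for $\parallel$ is $D$, and the formula for $\mu$ gives the other products:

| $\parallel$ | $C$ | $D'$ | $C'$ | $M$ |
|---|---|---|---|---|
| $C$ | $yC$ | $a^2C$ | $cC$ | $aC$ |
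| $D'$ | $a^2C$ | $a^2D'$ | $a^2C'$ | $a^2M$ |
| $C'$ | $cC$ | $a^2C'$ | $cC'$ | $aC'$ |
| $M$ | $aC$ | $a^2M$ | $aC'$ | $D'$ |

The table for $\circ$ is obtained by the duality $D\leftrightarrow C$, $D'\leftrightarrow C'$, $x\leftrightarrow y$, $a\leftrightarrow b$. Both products are commutative and associative.

Define linear forms $\pi,\sigma$ by $C\parallel g=\pi(g)C$ and $D\circ g=\sigma(g)D$. On the basis $(D,C,D',C',M)$ they are
$$\pi=(1,y,a^2,c,a),\qquad \sigma=(x,1,c,b^2,b).$$
By associativity, $\pi(g\parallel h)=\pi(g)\pi(h)$. Gluing a basic tile $g$ to $C$ gives a closed surface of weight $\pi(g)$, and gluing it to $D$ gives one of weight $\sigma(g)$.

We need two non-planar gadgets.

**The handle gadget.** Take three parallel edges $r,r_1,r_2$ embedded in the torus with one face. Add an edge $r_0$ that bounds a digon with the root $r$. With labels $g_0,g_1,g_2$, where $g_1,g_2$ are planar, the signature is $g_0\parallel N(g_1,g_2)$. Here $N$ is bilinear and
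$$N(D,D)=b^2D,\qquad N(C,D)=N(D,C)=C',\qquad N(C,C)=D'.$$
Indeed, in the three-edge graph with $r$ removed, the white part is always connected. The black part is two discs, one disc or an annulus when zero, one or two of $r_1,r_2$ are black. In the first case the handle is white. We write
$$N=N(\mathbf e,\mathbf e)=b^2D+2C'+D'.$$

**The crosscap gadget.** Take three parallel edges $r,r_0,r_1$ in the plane and give $r_1$ a half-twist. With label $g_0$ on $r_0$ and label $\alpha D+\beta C$ on $r_1$, the signature is $g_0\parallel(\alpha bD+\beta M)$.

In particular, if $C$ and $D$ are available, then so is every basis element of $V$.

### 3.3 Basic reductions

**Lemma 4 (interpolation).**

(a) *Suppose gadgets constructible in time polynomial in $j$, with labels from a fixed finite set of available signatures, realise nonzero multiples of $g+\lambda_jh$ for distinct numbers $\lambda_1,\lambda_2,\dots$. Then every signature in the span of $g,h$ is available.*

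(b) *Suppose $D+\lambda C$ is available, with $\lambda\neq0$. If one of $1+\lambda y$ and $1+x/\lambda$ equals $1$, or is neither zero nor a root of unity, then all planar signatures are available.*

*Proof.* (a) If $m$ edges carry the label $\alpha g+\beta h$, the value is a homogeneous polynomial of degree $m$ in $(\alpha,\beta)$. It is determined by its values at $(1,\lambda_j)$ for $j\le m+1$.

(b) The $j$th parallel power of $D+\lambda C$ is $D+\lambda(1+z+\dots+z^{j-1})C$, where $z=1+\lambda y$. Series powers are dual, with $z=1+x/\lambda$. Apply (a). ∎

**Lemma 5.** *If $c=yb^2$ then $C'\equiv b^2C$. If $c=xa^2$ then $D'\equiv a^2D$.*

*Proof.* A white tube within one white component multiplies the weight by $b^2$. A white tube between two components replaces a factor $y$ by $c$. The second statement is dual. ∎

**Lemma 6.** *The following statements and their duals hold.*

(a) *If $D$ is available and $b\ne0$, then evaluation at $(x,c/b^2,a,b,c)$ reduces to evaluation at $P$.*

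(b) *Suppose $C$, $D$ and $D+\lambda C$ are available, with $\lambda c\ne0$. Then $T(1+x/\lambda,\,1+\lambda a^2/c)$ on planar graphs reduces to evaluation at $P$. If $b\ne0$, the same holds on all graphs.*

(c) *If $C,D$ are available and $ab\neq0$, then evaluation at $P^\circ=(c/b^2,c/a^2,b,a,c)$ reduces to evaluation at $P$.*

(d) *If $C,D$ are available, $xy\ne0$ and $abc=0$, then $P$ is hard.*

*Proof.* (a) Label every edge by $N(\mathbf e,D)=b^2D+C'$. In every term the white part is connected, so the value does not depend on $y$. We may therefore compute it at $y=c/b^2$, where the label is equivalent to $b^2\mathbf e$ by Lemma 5.

(b) Label every edge by $(D+\lambda C)\circ D'=cD+\lambda D'$. Consider the term in which $A$ is the set of edges receiving $D'$. Let $k(A)$ and $n(A)$ be its component number and nullity as a spanning subgraph.

The black part consists of the vertex discs joined by tubes. So $k=k(A)$, $\gamma=2n(A)$ and $f=v$. The white part is connected and has Euler genus $\gamma(G)$. The value is therefore
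$$b^{\gamma(G)}c^{|E|}\sum_A\lambda^{|A|}x^{k(A)-1}(a^2/c)^{n(A)}=b^{\gamma(G)}c^{|E|}\lambda^{v-1}\,T(G;1+x/\lambda,1+\lambda a^2/c). \tag{5}$$
Use a plane embedding, or any orientable embedding if $b\neq0$.

(c) Label every edge by $N(C,\mathbf e)=C'+D'$. Both parts are always connected, so we may compute the value at $x=c/a^2$, $y=c/b^2$. There the label is equivalent to $a^2D+b^2C$. Apply (2) with $\lambda=b^2/a^2$, and scale by $\rho=a/b$.

(d) By duality we may assume that either $c=0$ and $b\ne0$, or $c\ne0$ and $a=0$. Use (a) in the first case and (b) with $\lambda=1$ in the second. Both give $T(1+x,1)$ on planar graphs, which is hard by Theorem B. ∎

From now on **$P$ is unlisted**, and we prove that it is hard. By Theorem B, only the cases in Sections 4–7 remain. In those sections we write $X=1+x$ and $Y=1+y$.

## 4. The case $xy=1$

Let $s=\sigma-x\pi$. Then $s(D)=s(C)=0$ and
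$$s(D')=c-xa^2,\qquad s(C')=b^2-xc,\qquad s(M)=b-xa.$$
If $s(D')=s(C')=0$, then $c=xa^2$ and $b=\pm xa$. Comparing with (E2), we see that $s$ is not identically zero on $V$, since $P$ is unlisted.

**Lemma 7.** *All planar signatures are available.*

*Proof.* By Lemma 4(b) we may assume that each of $X,Y$ is zero or a root of unity. Since $XY=X+Y$, either $X=\overline Y=e^{\pm i\pi/3}$ or $X=Y=0$.

In the first case, apply Lemma 4(b) to $\mathbf e\parallel\mathbf e=D+(1+Y)C$. The number $1+x/(1+Y)=Y^2/(Y^2-1)$ has modulus $1/\sqrt3$.

Now let $x=y=-1$. Then $s=\sigma+\pi$ and $\pi(\mathbf e)=\sigma(\mathbf e)=0$. With all labels equal to $\mathbf e$, the handle gadget, its dual and the crosscap gadget have $s$-values
$$s(D')+2s(C'),\qquad 2s(D')+s(C'),\qquad s(M).$$
The last is used only in the general class. Since $s\ne0$ on $V$, some available $g$ has $s_0:=s(g)\ne0$.

Replace $g$ by $\mathbf e\circ g=g+\sigma(g)D$. Now $\sigma(g)=0$ and $\pi(g)=s_0$. Any $h$ with $\sigma(h)=0$ and $\pi(h)=s_0$ satisfies
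$$\mathbf e\circ(\mathbf e\parallel h)=\mathbf e\circ(h+s_0C)=h+s_0\mathbf e.$$
Iterating realises $g+js_0\mathbf e$ for all $j\geq 1$. By Lemma 4(a), every $g+\lambda\mathbf e$ is available.

Let $\chi$ be the monic characteristic polynomial of the map $h\mapsto g\parallel h$ on $V$, of degree $d=\dim V$. Given a number $\nu$, factor $\chi(z)+\nu=\prod_{j=1}^d(z+\lambda_j)$. Form the available signature
$$h_\nu=(g+\lambda_1\mathbf e)\parallel\dots\parallel(g+\lambda_d\mathbf e).$$
The span of $C$ is an ideal for $\parallel$, and modulo this ideal $\mathbf e$ is the identity $D$. By the Cayley–Hamilton theorem, $h_\nu=\nu D+\nu'C$ for some $\nu'$. Applying $\pi$ gives $\nu-\nu'=s_0^d\ne0$. As $\nu$ varies, we obtain up to scaling every nonzero planar signature except $\mathbf e$, which is already available. ∎

So every basis element of $V$ is available. Choose one, $g$, with $s(g)\ne0$.

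Let $\Gamma$ be a connected plane graph with two terminals on a common face. Let $n_1$ be the number of edge sets that join the terminals, and $n_0$ the number that do not. Label the edges of $\Gamma$ by $D+xC$. Add an edge labelled $g$ between the terminals, inside the common face.

For $A\subseteq E(\Gamma)$, the complement of the new edge is a disc tile. By Lemma 3 it reduces to $x^{k(A)-1}y^{n(A)}C$ if $A$ joins the terminals, and to $x^{k(A)-2}y^{n(A)}D$ otherwise. Multiply by $x^{|A|}$ and use $xy=1$. The total value is
$$x^{v-2}\big(n_0\,\sigma(g)+n_1\,x\pi(g)\big)=x^{v-2}\big(2^{|E(\Gamma)|}\sigma(g)-n_1s(g)\big).$$
This determines $n_1$. By Theorem C, $P$ is hard.

## 5. The case $xy=2$

**Lemma 8.** *If $xy=2$ and all planar signatures are available, then $P$ is hard.*

*Proof.* By Lemma 6(d) we may assume $abc\ne0$. Apply Lemma 6(b) with $\lambda$ chosen to avoid $\mathcal S$. By Theorem A, $P$ is hard unless $p=1$. Dually, it is hard unless $q=1$. So assume $p=q=1$, which gives $t^2=2$.

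Define a *network* to be a connected digraph in which each node has two numbered incoming arcs, two numbered outgoing arcs, and a label $\alpha+\beta\,(12)\in\mathbb C[S_2]$. To evaluate it, expand the labels, join the arcs by the chosen permutations, and give each closed circuit a factor $t$.

Networks are directed medial graphs of orientable ribbon graphs. To recover the ribbon graph, take the circuits of the all-identity term as oriented vertex boundaries and attach an untwisted band at each node. The term using $(12)$ on the set $A$ has $f(A)$ circuits. So by (3), the signatures $\alpha D+\beta(b/a)C$ let us evaluate networks with labels from any fixed finite set.

We change $t$ by cabling, as in the construction of coloured link invariants. In $\mathbb C[S_4]$ put $\Pi=\frac14(1+(12))(1+(34))$. We have
$$(23)\Pi(23)=\tfrac14(1+(13))(1+(24)),\qquad \Pi(13)\Pi=\Pi(24)\Pi=\Pi(23)\Pi.$$
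It follows that
$$\Pi\,\big(1+(13)(24)\big)\,\Pi=\Pi\,(23)\,\Pi\,\big(4\,(23)-2\big)\,\Pi. \tag{6}$$
The right side is a product of factors $\alpha+\beta\,(jj')$. It is therefore realised by a fixed network fragment with four inputs and four outputs.

Take the network of a plane graph $\Gamma$, with all labels $1+(12)$. Double every arc and replace every node by this fragment. Expanding the middle factor on the left of (6) gives one term for each $A\subseteq E(\Gamma)$.

In that term each original circuit becomes a doubled circuit carrying copies of the idempotent $\frac12(1+(12))$. Such a circuit has value $t'=(t^2+t)/2=1\pm1/\sqrt2$. Since $f=k+k^*-1$ in the plane, the total is
$$\sum_A (t')^{f}=t'\,T(\Gamma;1+t',1+t').$$
As $(t')^2=\frac32\pm\sqrt2$, this is hard by Theorem B. ∎

By Lemmas 4(b) and 8 we may assume that each of $X,Y$ is zero or a root of unity. Since $Y=(X+1)/(X-1)$, this leaves
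$$(X,Y)\in\{(0,-1),(-1,0),(i,-i),(-i,i)\}.$$
The first two are dual. For the last two, label every edge by $\mathbf e\parallel\mathbf e=D+(1+Y)C$. By (2) this evaluates $H$ at a point with $(x,y)=(-1,-2)$. That point is unlisted, because reweighting preserves the equations in (E1) and (E2) in both directions.

So assume $(x,y)=(-1,-2)$. Then $D=\mathbf e\parallel\mathbf e$ is available.

**Case $b=0$.** If $c\ne0$, take $\mathbf e\parallel N(\mathbf e,D)=cC+C'$. If $c=0$, then $a\neq 0$, and we take $\mathbf e\parallel N=a^2C+2C'+D'$. Either signature has the form $\kappa C+h$ with $\kappa\ne0$ and $h\circ h=0$. Its $j$th series power is $\kappa^j(C+(j/\kappa)h)$. So $C$ is available by Lemma 4(a), and $P$ is hard by Lemma 6(d).

**Case $b\ne0$.** Scale so that $b=1$. By Lemma 6(a), evaluation at $(-1,c,a,1,c)$ reduces to $P$. If $c\notin\{-1,-2\}$, this is hard by Theorem B.

If $c=-1$, this point is listed exactly when $a=-1$, or $a=\pm1$ in the orientable class. Under that condition $P$ would be listed by (E2). So the point is unlisted, and Section 4 applies.

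It remains to treat $c=-2$. Here $C'\equiv C$ by Lemma 5. The available signature $N$ is thus equivalent to $D+g$, where $g=2C+D'$. The series table gives
$$g\circ g=2g,\qquad g\circ D=0,\qquad D\circ D=-D.$$
So the $j$th series power of $D+g$ is $2^{j-1}g+(-1)^jD$. By Lemma 4(a), the whole span of $g,D$ is available. The parallel table gives
$$(g+\lambda D)\parallel(g+\lambda'D)=(a^2+\lambda+\lambda')\,g+\lambda\lambda'D+(2a^2-8)\,C.$$
If $a^2\ne4$, choose $\lambda+\lambda'=-a^2$, with $\lambda\lambda'$ arbitrary. This makes all planar signatures available, and Lemma 8 applies.

If $a^2=4$, then, since $P$ is unlisted, $a=2$ and the class is general. The crosscap gadget gives $D+M$, and so
$$(g-4D)\parallel(D+M)=-4D+6C+D'$$
is available. Put this label on every edge of an orientable ribbon graph $G$. All the resulting surfaces are orientable, so we may compute the value at $a=-2$.

There the weights are given by (4). Replacing $C$ by $D'$ preserves $k$ and raises $n$ by one, so $D'\equiv yC=-2C$. The label therefore acts as $-4(D-C)$, and the value is $\pm4^{|E|}T(G;2,3)$. This is hard by Theorem A.

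## 6. The cases $(X,Y)=(-1,-1),\ (\omega,\omega^2),\ (\omega^2,\omega)$

Here $xy$ is $4$ or $3$. The second or third parallel power of $\mathbf e$ is $D$, and the corresponding series power is $C$. By Lemma 6(d) we may assume $abc\ne0$.

Lemma 6(b) with $\lambda=1$ gives $T(X,1+p/x)$ on all graphs. By Theorem A and duality, $P$ is hard unless
$$p,q\in\{1,3\}\ \text{ when } xy=3,\qquad p,q\in\{1,2,4\}\ \text{ when } xy=4.$$

Suppose first that $p=q=1$. If $xy=4$, this is (E3), so $xy=3$ and $x+y=-3$. By Lemma 5, $N\equiv(a^2+b^2)D+2b^2C$. This is a nonzero multiple of $D+\lambda C$ with $\lambda=2x/(x+y)$. By (2), this label evaluates $H$ at a point with $(x,y)=(-\frac32,-2)$, which is hard by Theorem B.

Otherwise $t^2=xy/(pq)\in\{2,1,\frac12,\frac13,\frac14\}$. Consider the point $P^\circ$ of Lemma 6(c). It has the same value of $t$ as $P$, and its first two coordinates have product $t^2$.

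- If $t^2\notin\{1,2\}$, then $P^\circ$ is hard by Theorem B.
- If $t^2=2$, then $P^\circ$ is unlisted, so it is hard by Section 5.
- If $t=-1$ and the class is general, then $P^\circ$ is unlisted, so it is hard by Section 4.

In the remaining case $t=1$, after changing the sign of $a$ if necessary in the orientable class. Then $(p,q)$ is $(xy,1)$, $(1,xy)$ or $(2,2)$. These are (E1), (E2) and (E4), contrary to the assumption that $P$ is unlisted.

## 7. The case $x=y=0$

All planar signatures are available by Lemma 4(b).

**Case $c\ne0$ and $(a,b)\neq(0,0)$.** By duality assume $a\ne0$. Lemma 6(b) gives $T(1,1+a^2/c)$ on planar graphs, which is hard by Theorem B.

**Case $c=0$.** Since $P$ is unlisted, $ab\ne0$ and the class is general. By reweighting and scaling, it suffices to treat $(0,0,1,1,0)$. This is Whistler's theorem [18].

It also follows directly from our tables. At this point the weight is $[f=1]$, and $(C+\frac12D)\circ(\mathbf e\parallel M)=D+C+M$ is available. Putting this label on a plane graph counts the Eulerian tours of its medial graph. Every connected 4-regular plane graph is a medial graph, and counting Eulerian tours in such graphs is hard [7].

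**Case $a=b=0$.** Scale so that $c=1$. A coloured surface now has weight $1$ if both its parts are connected and of genus zero, and weight $0$ otherwise. We reduce from counting the perfect matchings of a bipartite graph $B$ without isolated vertices, which is hard [16].

Define two connected graphs on the edge set $E(B)$.

- $\Gamma_1$ is a path of bundles of parallel edges. There is one bundle for each left vertex of $B$, consisting of the edges at that vertex.
- $\Gamma_2$ is a union of cycles sharing one vertex. There is one cycle for each right vertex of $B$, consisting of the edges at that vertex.

A set $J\subseteq E(B)$ is a perfect matching exactly when $J$ is a spanning tree of $\Gamma_1$ and $E(B)\setminus J$ is a spanning tree of $\Gamma_2$.

For each $j\in E(B)$, take an oriented sphere containing a digon with edge labels $D+iC$ and $D-iC$. Regard its two vertices as the two ends of $j$ in $\Gamma_1$, and its two faces as the two ends of $j$ in $\Gamma_2$. For each vertex of $\Gamma_1$, link the ends at that vertex in a path by black tubes. Do the same for $\Gamma_2$ with white tubes. Attach all tubes compatibly with the orientations.

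This configuration is represented by a labelled connected orientable ribbon graph of linear size. A white tube between two distinct faces turns them into an annulus, and a new edge labelled $D$ along the tube cuts that annulus into a disc. The two faces are always distinct, because the tubes form a forest. Black tubes are handled dually, using edges labelled $C$.

At each digon, the choices $(C,D)$ and $(D,C)$ both divide its sphere into one black disc and one white disc. They give equal weights and have coefficients $i$ and $-i$, so they cancel. The choice $(C,C)$ joins the two vertices into an annulus and leaves the faces separate. The choice $(D,D)$ does the reverse. Both have coefficient $1$.

Let $J$ be the set of digons choosing $(C,C)$. A surface made of planar pieces joined by tubes is connected and of genus zero exactly when the tubes form a tree on the pieces. For the black part, this says that $J$ is a spanning tree of $\Gamma_1$. For the white part, it says that $E(B)\setminus J$ is a spanning tree of $\Gamma_2$. So the value is the number of perfect matchings of $B$.

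This completes the proof of Theorem 1. ∎

## 8. The orientability variable

The polynomial of [2] has a fourth variable $W$, subject to $W^2=W$, which marks the non-orientable subgraphs. Setting $W=1$ gives $R$. Setting $W=0$ gives the sum $R_0$ over orientable subgraphs only.

**Theorem 9.** *On all ribbon graphs, $R_0(X,Y,Z)$ is easy if $(X,Y)=(1,0)$, or if $Z=\pm1$ and*
$$(X,Y+1)\in\{(-1,-1),(0,-1),(-1,0),(i,-i),(-i,i)\}.$$
*It is hard at all other points.*

*Proof.* Put $x=X-1$ and $y=Y$. At $x=y=0$, $R_0$ counts spanning trees. Since $R_0=R$ on orientable inputs, Corollary 2 leaves three further cases.

*(i) $Z=\pm1$, $(x,y)$ is Tutte-easy, and $xy=2^d$ with $d\in\{1,2\}$.* Fix a nonzero $\eta\in\mathbb F_2^d$. For an edge $j=uu'$, let $\theta_j\in\{0,1\}$ be its twist. The equations $s_u+s_{u'}=\theta_j\eta$ for $j\in A$ have $2^{dk(A)}$ solutions if $A$ is orientable, and none otherwise. Hence
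$$xy^{v}R_0=\sum_{s:\,V(G)\to\mathbb F_2^d}\ \prod_{j=uu'}\big(1+y\,[s_u+s_{u'}=\theta_j\eta]\big).$$
Here $1+y\in\{0,-1,\pm i\}$ if $d=1$, and $1+y=-1$ if $d=2$. So each factor is an affine constraint, a power of $i$ with exponent the indicator of an affine equation, or $-1$ raised to a quadratic polynomial. Sums of products of such affine functions are easy [5].

*(ii) $Z=\pm1$, $(x,y)$ is Tutte-easy, and $xy\in\{1,3\}$.* Given a connected graph $\Gamma$, form $\Gamma^\pm$ by replacing each edge with one untwisted and one twisted band. An orientable subgraph uses at most one band from each pair. Each $A\subseteq E(\Gamma)$ has $2^{v-k(A)}$ orientable lifts. Therefore, for all $x$ and $y$,
$$R_0(\Gamma^\pm;1+x,y,\pm1)=2^{v-1}\,T(\Gamma;1+x/2,1+y). \tag{7}$$
As $xy/2\in\{\frac12,\frac32\}$, this is hard by Theorem A.

*(iii) $x=y=-2$ and $Z=\pm\frac12$.* Here $a^2=1$, $b=1$ and $c=-2$. Give weight zero to coloured surfaces whose black part is non-orientable. Lemma 3 remains true for orientable tiles. The black part of such a tile is orientable, and if it joins the two black sides, it relates their orientations as the boundary circle does.

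So the orientable gadgets still realise $D$, $C$, $D'$ and $\mathbf e\circ D'=cD+D'$. Put the last label on every edge of $\Gamma^\pm$. The computation in (5) applies with the sum restricted to orientable subgraphs. By (7), the value is a known nonzero multiple of $T(\Gamma;0,\frac12)$, which is hard by Theorem A. ∎
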